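\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title[A geometric control condition for Kolmogorov equations]{A geometric control condition for hypoelliptic Kolmogorov equations with potentials and moving control supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the geometry that governs the null-controllability of hypoelliptic equations of Kolmogorov type in the presence of a potential. This class includes degenerate Ornstein-Uhlenbeck equations satisfying the Kalman rank condition and the Kramers-Fokker-Planck equation. We prove that such an equation is null-controllable from every neighborhood of a moving control support, for every bounded potential, if and only if the closure of the support meets every trajectory of the finite-dimensional control system attached to the operator. For a Baire generic smooth potential, this condition is necessary for all times and all control supports at once. In particular, null-controllability from thick sets is destroyed by arbitrarily small real potentials in $C_c^{\infty}$, and explicit minimal times appear. The main step is the construction, under H\"ormander's bracket condition alone, of smooth solutions supported in an arbitrarily thin tube around a given trajectory. It also shows that unique continuation and backward uniqueness fail for small real smooth perturbations of every operator in the class.
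\end{abstract}

\maketitle

\section{Introduction}

This article deals with degenerate parabolic equations on $\rr^d$ of the form
\begin{equation}\label{syst}
\left\lbrace \begin{array}{ll}
(\LL+V(t,z))f(t,z)=\un_{\omega(t)}(z)u(t,z), \quad & z \in \rr^d,\ 0<t<T,\\
f|_{t=0}=f_0 \in L^2(\rr^d).
\end{array}\right.
\end{equation}
Here $\LL$ is a hypoelliptic evolution operator, the model being the Kolmogorov operator $\partial_t+v\partial_x-\partial_v^2$, and $V$ is a bounded real potential. We use the framework of Beauchard, Egidi and Pravda-Starov~\cite{BEP}.

\begin{Def}[Moving control support and null-controllability]
A moving control support on $[0,T]$ is a measurable set $\omega \subset [0,T]\times\rr^d$, whose time slices are denoted by $\omega(t)$. Equation \eqref{syst} is null-controllable from $\omega$ when each $f_0 \in L^2(\rr^d)$ admits a control $u \in L^2((0,T)\times\rr^d)$ for which $f(T)=0$. It is approximately null-controllable from $\omega$ when, for each $f_0$, the norm $\|f(T)\|_{L^2}$ can be made arbitrarily small.
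\end{Def}

In the null-controllable case, the closed graph theorem provides controls with $\|u\|_{L^2}\leq C\|f_0\|_{L^2}$. The best such $C$ is the control cost.

The fixed sets from which the heat equation on $\rr^d$ is null-controllable are the thick sets, that is, those filling a fixed proportion of every cube of some fixed size. This is due to Egidi and Veseli\'c~\cite{EV} and to Wang, Wang, Zhang and Zhang~\cite{WWZZ}. After the works~\cite{BZ,B14,LRM,BPS} on the Kolmogorov equation and its generalizations, it was proved in~\cite{BEP} (Theorems~1.5 and~1.6) that moving thick sets control hypoelliptic Ornstein-Uhlenbeck equations and quadratic equations with zero singular spaces. For the first class, the same work gives a necessary condition of integral thickness, and asks how transport determines the exact geometry of the control supports. Integral thickness was then shown by Alphonse and Martin~\cite{AM} to characterize approximate null-controllability with uniform cost. Wang and Zhang~\cite{WZ} have recently proved that it does not imply null-controllability.

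For the heat equation, controllability does not depend on the exact form of the operator. Bounded potentials are allowed by the Carleman estimates of Fursikov and Imanuvilov~\cite{FI}, and moving thick sets control $\partial_t-\Delta+V$ for every bounded real $V(t,z)$, see~\cite{WZ} (Theorem~1.2). By contrast, the hypoelliptic results quoted above rest on a Fourier transform in the degenerate variables or on analyticity, and both tools are lost when a smooth potential is added. Obstructions have been found for particular models, such as the one with transport term $v^2\partial_x$, in~\cite{B14,BHHR,Koenig}. To our knowledge, no general description of the control supports was available.

We show that potentials change the hypoelliptic problem completely, and that the resulting problem has a simple answer. Thickness is replaced by a condition on the trajectories of a finite-dimensional control system, reminiscent of the condition of Bardos, Lebeau and Rauch~\cite{BLR} for waves.

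\subsection{Hypoelliptic operators of Kolmogorov type}

Let $I$ be an open interval containing $0$. We write $z=(x,v)\in\rr^n\times\rr^m$, with $n,m\geq1$ and $d=n+m$, and we consider
\begin{equation}\label{op}
\LL=Y-\sum_{j,k=1}^m a_{jk}(t,z)\partial_{v_j}\partial_{v_k}+b(t,z)\cdot\nabla_v+c(t,z), \qquad Y=\partial_t+\beta(t,z)\cdot\nabla_x.
\end{equation}
The coefficients are real and smooth on $I\times\rr^d$, and $a=(a_{jk})$ is symmetric positive definite. Our structural assumption is H\"ormander's condition:
\begin{itemize}
\item[(H)] The vector fields $\partial_{v_1},\dots,\partial_{v_m},Y$ and their iterated brackets span $\rr^{1+d}$ at every point of $I\times\rr^d$.
\end{itemize}
For statements involving the Cauchy problem on $\rr^d$, we also impose bounds at infinity:
\begin{itemize}
\item[(G)] Locally uniformly in $t\in I$, the matrices $a$ and $a^{-1}$ are bounded, each $z$-derivative of positive order of $a$, $b$ and $\beta$ is bounded, and $c$ is bounded from below.
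\end{itemize}
The problem \eqref{syst} is then well-posed, see Section~\ref{app:wp}. Up to a linear change of variables, this class contains the non-autonomous Ornstein-Uhlenbeck operators whose diffusion matrix has constant rank less than $d$ and which satisfy the generalized Kalman rank condition at all times, see Section~\ref{sec:OU}. It also contains the Kramers-Fokker-Planck operator with quadratic external potential, which is the main example in the second class of~\cite{BEP}. The drift may be nonlinear, and no restriction is placed on the length of the brackets in (H).

\subsection{A necessary and sufficient geometric condition}

\begin{Def}[Trajectories and geometric control condition]
Let $T>0$ belong to $I$. A trajectory on $[0,T]$ is a continuous curve $\gamma=(x,v):[0,T]\to\rr^d$ such that $x$ is of class $C^1$ and
$$\forall t\in[0,T], \quad \dot x(t)=\beta(t,x(t),v(t)).$$
A set $\omega\subset[0,T]\times\rr^d$ satisfies the geometric control condition if its closure meets the graph of every trajectory on $[0,T]$.
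\end{Def}

Thus the diffusive variable $v$ is free, and acts as a control on $x$. Since the condition only involves the closure of $\omega$, it can hold for a set of measure zero. A positive result therefore needs some enlargement of $\omega$, which we measure in the frame moving with the drift. Let $\mathcal F_t$ be the flow of $\dot z=(\beta,b)(t,z)$, with $\mathcal F_0=\mathrm{Id}$. For $r>0$, we set
$$\omega^r=\big\{(t,z)\in[0,T]\times\rr^d:\ \exists (t',z')\in\omega,\ |t-t'|+|\mathcal F_t^{-1}(z)-\mathcal F_{t'}^{-1}(z')|<r\big\}.$$
We denote by $\mathscr V$ the Fr\'echet space of bounded smooth real functions on $I\times\rr^d$. Its topology is given by the sup norm and by the locally uniform convergence of all derivatives. Our main result is the following one:

\begin{thm}\label{main}
Let $\LL$ satisfy \emph{(H)} and \emph{(G)}. In what follows, $T>0$ belongs to $I$ and $\omega$ is a moving control support on $[0,T]$.
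\begin{enumerate}
\item[$(i)$] \emph{\textbf{(Sufficient condition).}} If $\omega$ satisfies the geometric control condition, then \eqref{syst} is null-controllable from $\omega^r$ for every $r>0$ and every real $V\in L^{\infty}$. The cost is at most $Ce^{T\|V\|_{L^\infty}}$, with $C$ depending only on $\LL$, $T$ and $r$.
\item[$(ii)$] \emph{\textbf{(Necessary condition).}} If $\omega$ does not satisfy the geometric control condition, there is $r>0$ with the following property. For each $V_0\in\mathscr V$, there are real functions $V_j\in C_c^\infty(I\times\rr^d)$, supported in a fixed compact set and tending to zero uniformly with all their derivatives, such that \eqref{syst} with $V=V_0+V_j$ is not approximately null-controllable from $\omega^r$.
\item[$(iii)$] \emph{\textbf{(Generic potentials).}} There is a dense $G_\delta$ subset $\mathscr G$ of $\mathscr V$, depending only on $\LL$, such that for all $V\in\mathscr G$, all $T$ and all $\omega$, null-controllability from $\omega$ implies the geometric control condition. Hence, when $V\in\mathscr G$, equation \eqref{syst} is null-controllable from $\omega^r$ for every $r>0$ if and only if $\omega$ satisfies the geometric control condition.
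\end{enumerate}
\end{thm}

For instance, the Kolmogorov equation with a generic potential is not null-controllable, in any time, from the complement of an arbitrarily small disc centered at the origin. The complement of a rectangle $[0,\ell]\times[v_1,v_2]$, with $v_1>0$, controls it with minimal time exactly $\ell/v_1$. When $V=0$, both sets are thick and control in every positive time.

Let us be precise about the scope of Theorem~\ref{main}. The potentials depend on time. The potential $V=0$ does not belong to $\mathscr G$ in the Ornstein-Uhlenbeck case, and we do not characterize the control supports for this exceptional potential. The theorem rather describes which part of the controllability of the quadratic models survives perturbation.

\subsection{Solutions supported near a trajectory}

Assertion $(i)$ has a short proof, by killing the underlying diffusion process in the control region. The link between such processes, trajectories of control systems and the maximum principle is classical~\cite{Bony,SV}. Assertions $(ii)$ and $(iii)$ rely on the next result, which is the core of this work.

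\begin{thm}\label{tube}
Let $\LL$ satisfy \emph{(H)}, let $\gamma$ be a trajectory on $[0,T]$, and let $\mathcal N\subset I\times\rr^d$ be an open neighborhood of its graph. There exist real smooth functions $g_j$ and $V_j$, supported in a fixed compact subset of $\mathcal N$, such that $V_j\to0$ uniformly with all derivatives, and
$$(\LL+V_j)g_j=0 \ \text{ for } t\geq0, \qquad g_j(T,\cdot)\neq0.$$
\end{thm}

These solutions have compact support in $z$, and they vanish identically shortly after time $T$. So unique continuation and backward uniqueness both fail. Being local, the statement applies equally in a domain, whatever the boundary conditions. It also yields the following description of the uniqueness sets, in which no enlargement is needed.

\begin{Cor}\label{UC}
Let $\LL$ satisfy \emph{(H)} and \emph{(G)}, and let $\Sigma\subset[0,T]\times\rr^d$ be closed. The set $\Sigma$ satisfies the geometric control condition if and only if, for every $V\in\mathscr V$, each bounded smooth solution of $(\LL+V)g=0$ on $[0,T]\times\rr^d$ which vanishes on $\Sigma$ satisfies $g(T,\cdot)=0$.
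\end{Cor}

Another consequence concerns Carleman estimates. Suppose that, for some weight $\varpi$ which is bounded on bounded sets and positive for $0<t<T$,
$$\forall g\in C_c^\infty([0,T]\times\rr^d),\quad \|\varpi g\|_{L^2}\leq C\big(\|\varpi\LL g\|_{L^2}+\|g\|_{L^2(\omega)}\big).$$
Testing this inequality on $g_j$ shows that $\omega$ satisfies the geometric control condition. There is thus no analogue of the estimates of~\cite{FI} from general open sets for any operator in our class.

Counterexamples to unique continuation built by gluing oscillating solutions go back to Cohen and to Pli\'s~\cite{Plis}. The method was developed by H\"ormander~\cite{H75}, Alinhac~\cite{Alinhac} and Alinhac and Baouendi~\cite{AB}. The closest result of this kind that we know of is due to Bahouri~\cite{Bahouri}, for certain sums of squares of vector fields. These constructions typically work on one side of a hypersurface and produce complex potentials. Here the support has to close up around a whole trajectory, and the potential has to be real and small.

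We proceed in two stages. We first fix a weight which vanishes on the boundary of a thin tube. Near every point of the tube, we build an approximate solution that reaches this weight at the given point and becomes negligible on the boundary of a small neighborhood. These quasimodes are relatives of H\"ormander's non-solvability construction~\cite{H60} and of the pseudomodes of non-selfadjoint operators~\cite{DSZ}. We then add them with random coefficients, so that the sum is small only on a set of tiny measure. A subelliptic estimate allows us to remove the error from that set, after which the remaining error can be divided by the solution.

\subsection{Organization of the article}
Section~\ref{sec:ex} applies Theorem~\ref{main} to Ornstein-Uhlenbeck and Kolmogorov equations. Section~\ref{sec:patch} contains an abstract result turning quasimodes into exact solutions. The quasimodes are built in Section~\ref{sec:qm}, where Theorem~\ref{tube} is proved. Theorem~\ref{main} and Corollary~\ref{UC} are derived in Section~\ref{sec:proof}. The appendix states the classical facts that we use.

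\section{Study cases of Ornstein-Uhlenbeck and Kolmogorov equations}\label{sec:ex}

\subsection{Ornstein-Uhlenbeck equations}\label{sec:OU}
Let $A,B\in C^\infty(I,M_d(\rr))$, where $A(t)$ has constant rank $m<d$, and let
\begin{equation}\label{OU}
\LL=\partial_t-\tfrac12\mathrm{Tr}\big(A(t)A(t)^T\nabla_z^2\big)-\langle B(t)z,\nabla_z\rangle.
\end{equation}
Set $\tilde A_0=A$ and $\tilde A_{k+1}=\tilde A_k'+B\tilde A_k$. We assume the generalized Kalman rank condition of~\cite{BEP} at all times: for each $t\in I$, the ranges of the matrices $\tilde A_k(t)$, $k\geq0$, span $\rr^d$.

Choose smooth invertible matrices $M(t)$ mapping the range of $A(t)$ onto $\{0\}\times\rr^m$. In the variable $M(t)z$, the operator \eqref{OU} takes the form \eqref{op} and satisfies (G). It satisfies (H) because
$$\big[\partial_t-\langle Bz,\nabla_z\rangle,\langle\tilde A_k\xi,\nabla_z\rangle\big]=\langle\tilde A_{k+1}\xi,\nabla_z\rangle,\qquad \xi\in\rr^d.$$
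In the original variable, the smooth trajectories are the solutions of
\begin{equation}\label{ODE}
\dot z=-B(t)z+A(t)w(t),\qquad w\in C^\infty([0,T],\rr^d),
\end{equation}
and every trajectory is a uniform limit of smooth ones. We obtain:

\begin{Cor}
Theorem~\ref{main} holds for the operator \eqref{OU}, and the geometric control condition means that $\overline\omega$ meets the graph of every solution of \eqref{ODE}. In particular, when $V\in\mathscr G$, the equation is not null-controllable from the fixed set $\{|z|>\eps\}$, for any $\eps>0$ and any $T$.
\end{Cor}

The last assertion holds since $z\equiv0$ solves \eqref{ODE}. The integral thickness condition of~\cite{BEP} only tests the solutions of \eqref{ODE} with $w=0$, and allows the control support to stay at a bounded distance from them.

\subsection{Minimal times for the Kolmogorov equation}
We take $I=\rr$ and $d=2$. The three operators
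$$\partial_t+v\partial_x-\partial_v^2,\qquad \partial_t+v\partial_x-x\partial_v-\partial_v^2,\qquad \partial_t+v\partial_x-x\partial_v-\partial_v^2+\tfrac14v^2$$
all appear in~\cite{BEP}. They share the same trajectories, given by $\dot x=v$.

\begin{Prop}
Let $\LL$ be one of these operators and let $V\in\mathscr G$.
\begin{enumerate}
\item[$(i)$] Let $\omega\subset\rr^2$ be a fixed set. If $\overline\omega$ does not contain the line $\{v=0\}$, or if $\omega$ lies in a cone $\{|v|\leq\kappa|x|\}$, then \eqref{syst} is not null-controllable from $\omega$ in any time.
\item[$(ii)$] Let $\omega$ be the complement of $[0,\ell]\times[v_1,v_2]$, with $\ell>0$ and $0<v_1<v_2$. Null-controllability holds for $T>\ell/v_1$ and fails for $T<\ell/v_1$.
\item[$(iii)$] Let $\LL$ be the first operator, let $\kappa\geq0$ and $0<\eps<\frac12$, and let
$$\omega(t)=\{|v|>1\}\cup\{\dist(x-\kappa t,\mathbb Z)<\eps\}.$$
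If $\kappa\leq1$, null-controllability fails for all $T$. If $\kappa>1$, it holds for $T>\frac{1-2\eps}{\kappa-1}$ and fails for $T<\frac{1-2\eps}{\kappa-1}$.
\end{enumerate}
\end{Prop}

\begin{proof}
For the negative statements, it suffices to exhibit a trajectory avoiding $\overline\omega$. In $(i)$, take a constant curve $(x_0,0)$, or the curve $(e^{\kappa't},\kappa'e^{\kappa't})$ with $\kappa'>\kappa$. In $(ii)$, take a constant velocity slightly above $v_1$. In $(iii)$, take a constant velocity slightly below $\min(\kappa,1)$.

Outside the control support, we have $\dot x\geq v_1$ in $(ii)$ and $\dot x-\kappa\leq1-\kappa$ in $(iii)$. So when $T$ exceeds the stated threshold and $\eta>0$ is small, the geometric control condition holds for the set $\omega_\eta$ of points at Euclidean distance more than $\eta$ from $([0,T]\times\rr^2)\setminus\omega$. The drift is bounded near the latter set, hence $(\omega_\eta)^r\subset\omega$ for small $r$. We conclude by Theorem~\ref{main}~$(i)$.
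\end{proof}

\section{From quasimodes to exact solutions}\label{sec:patch}

In this section and the next one, $\LL$ satisfies (H). We write $p=(t,z)$, and $\nabla$, $\partial^\alpha$ refer to all the variables unless otherwise stated. Let $\rho\leq1$ be a smooth function on $\rr^{1+d}$ such that $U=\{\rho>0\}$ has compact closure in $I\times\rr^d$. We fix $\delta>0$ and set $U_\delta=U\cap\{t\geq-\delta\}$. For a large parameter $\lambda$, we define on $U$
\begin{equation}\label{weight}
\Psi=\lambda e^{1/\rho},\qquad \Lambda=\rho^{-2}\Psi,\qquad \LL_\Psi=e^{\Psi}\LL e^{-\Psi}.
\end{equation}
Throughout, $\lambda$ is taken large enough, and constants depend neither on $\lambda$ nor on the points considered. We have $\nabla\Psi=-\Lambda\nabla\rho$, $\Lambda\geq\lambda$ and $1/\rho\leq\log\Lambda$. It follows that
\begin{equation}\label{der}
|\partial^\alpha\Psi|+|\partial^\alpha\Lambda|\leq C_\alpha\Lambda(\log\Lambda)^{2|\alpha|},
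\end{equation}
and that for $p_0\in U$,
\begin{equation}\label{slow}
|p-p_0|\leq\Lambda(p_0)^{-1/4}\ \Longrightarrow\ p\in U\ \text{ and }\ \tfrac12\Lambda(p_0)\leq\Lambda(p)\leq2\Lambda(p_0).
\end{equation}

A smooth function on $U$, depending on $\lambda$, is called \emph{moderate} if each of its derivatives (including itself) is $O(\Lambda^N)$ for some $N$. It is called \emph{negligible} if each of them is $O(\Lambda^{-N})$ for every $N$. Since $\Lambda^{-1}\leq\min(\rho^2,\lambda^{-1})$, a negligible function extended by zero is smooth on $\rr^{1+d}$, and tends to zero uniformly with all its derivatives as $\lambda\to+\infty$.

\begin{thm}\label{patch}
Suppose that there is $\ell\geq1$ such that, for all large $\lambda$ and all $p_0\in U_\delta$, one can find a complex-valued function $w\in C_c^\infty(B(p_0,\Lambda_0^{-1/4}))$, where $\Lambda_0=\Lambda(p_0)$, satisfying for all $\alpha$ and $N$
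\begin{gather}
w(p_0)=1,\qquad |w|\leq\exp(\Lambda_0^{1/8}),\label{q1}\\
|\partial^\alpha w|\leq C_\alpha\Lambda_0^{\ell|\alpha|}(1+|w|),\label{q2}\\
|\partial^\alpha\LL_\Psi w|\leq C_{\alpha,N}\Lambda_0^{-N}(1+|w|).\label{q3}
\end{gather}
Let $p_*\in U_\delta$. Then, for large $\lambda$, there are real negligible functions $g$ and $V$ such that $g(p_*)\neq0$ and $(\LL+V)g=0$ in $U\cap\{t\geq0\}$.
\end{thm}

\begin{proof}
\textit{Step 1: An envelope.} Choose a maximal family of points $p_k\in U_\delta$ such that the balls $B(p_k,\Lambda_k^{-\ell-1})$, with $\Lambda_k=\Lambda(p_k)$, are pairwise disjoint. Let $w_k$ be the function attached to $p_k$.

If $p\in U$ and $\supp w_k$ meets $B(p,\Lambda(p)^{-1/4})$, then $\Lambda_k/\Lambda(p)\in[\frac14,4]$ by \eqref{slow}. By comparing volumes, we see that there are at most $C\Lambda(p)^{\ell'}$ such indices, where $\ell'=(\ell+1)(d+1)$. In particular, the sums below are locally finite. If $p\in U_\delta$, maximality and \eqref{slow} give an index $k$ with $|p-p_k|\leq C\Lambda_k^{-\ell-1}$. By \eqref{q2}, the function $\log(1+|w_k|)$ is $C\Lambda_k^\ell$-Lipschitz, so that $|w_k(p)|\geq\frac12$. Setting
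$$E=\Big(1+\sum_k|w_k|^2\Big)^{1/2},\qquad \Phi=\Psi-\log E,$$
we deduce that
\begin{equation}\label{env}
\forall p\in U_\delta,\quad E(p)\leq C\Lambda(p)^{\ell'}\max_k|w_k(p)|.
\end{equation}
From \eqref{q1} and \eqref{q2}, we get $0\leq\log E\leq C\Lambda^{1/8}$ and $|\partial^\alpha(E^2)|\leq C_\alpha\Lambda^{\ell|\alpha|+\ell'}E^2$. Hence $\Phi$ is moderate. Since $\Psi\geq\Lambda(\log\Lambda)^{-2}$, the function $e^{-\Phi}$ is negligible.

\medskip
\noindent\textit{Step 2: A random sum.} Let $\eps_k$ be independent random variables, uniformly distributed in the unit disc of $\cc$. We set
$$w=\frac1E\re\sum_k\eps_kw_k,\qquad R=e^{\Phi}\LL(e^{-\Phi}w)=\frac1E\re\sum_k\eps_k\LL_\Psi w_k.$$
By \eqref{q2} and \eqref{q3}, $w$ is moderate and $R$ is negligible, uniformly in the $\eps_k$. Let $p\in U_\delta$, and condition on all the variables but one for which $|w_k(p)|$ is maximal. By \eqref{env}, the real random variable $w(p)$ has a density bounded by $C\Lambda(p)^{\ell'}$. The expectation of $|w(p)|^{-1/2}$ is therefore at most $C\Lambda(p)^{\ell'}$. By Fubini's theorem, we can fix the $\eps_k$, for each $\lambda$, so that
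\begin{equation}\label{small}
\Lambda(p_*)^{-\ell'}|w(p_*)|^{-1/2}+\int_{U_\delta}\Lambda^{-\ell'}|w|^{-1/2}dp\leq C.
\end{equation}

\medskip
\noindent\textit{Step 3: An equation damped away from the zeros of $w$.} We have $|R|\leq C_N\Lambda^{-N}$ for all $N\geq0$. Choose numbers $c_N>0$, independent of $\lambda$, such that $c_NC_N\leq2^{-N}$ and $(N+1)c_{N+1}\leq c_N$. The entire function $W(\tau)=\sum_Nc_N\tau^N$ satisfies $0\leq W''\leq W'\leq W$ on $[0,+\infty)$, and $W(\Lambda)|R|\leq2$. The first and second derivatives of $\Theta=\Phi+\log W(\Lambda)$ are bounded by a power of $\Lambda$. So we can fix $N_*\geq2$ such that $K=\Lambda^{N_*}$ satisfies
\begin{equation}\label{K}
1+|\nabla\Phi|^2+|\nabla\Theta|^2+|\nabla^2\Theta|+|\nabla\log K|^2\leq CK/\Lambda\leq CK/\lambda.
\end{equation}
Let $\LL^*$ be the formal adjoint of $\LL$, and let $\mathcal M=e^{-\Theta}\LL^*e^{\Theta}+K$. Then
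$$\mathcal M=\LL^*+K+O(|\nabla\Theta|)\cdot\nabla_v+O(1+|\nabla\Theta|^2+|\nabla^2\Theta|).$$
For real $\varphi\in C_c^\infty(U)$, an integration by parts and \eqref{K} give, with $c_0>0$,
$$(\mathcal M\varphi,K\varphi)_{L^2}\geq c_0\|K^{1/2}\nabla_v\varphi\|_{L^2}^2+(1-C/\lambda)\|K\varphi\|_{L^2}^2.$$
Thus $\|K\varphi\|_{L^2}$ and $\|K^{1/2}\nabla_v\varphi\|_{L^2}$ are bounded by $C\|\mathcal M\varphi\|_{L^2}$, and so is $\|\LL^*\varphi\|_{L^2}$. The subelliptic estimate \eqref{sub} for $\LL^*$ and the Sobolev embedding yield an exponent $2<r<+\infty$ such that
\begin{equation}\label{Lq}
\|\varphi\|_{L^2}+\|\varphi\|_{L^{2r/(r-2)}}\leq C\|\mathcal M\varphi\|_{L^2}.
\end{equation}

Take $\chi_0\in C_c^\infty((-2,2),[0,1])$ equal to $1$ on $[-1,1]$. Take also $\chi_1\in C^\infty(\rr,[0,1])$ equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[0,+\infty)$. We define the moderate function
$$\chi=\chi_1(t)\chi_0(\Lambda^Mw),\qquad M=2(rN_*+\ell'+1).$$
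Since $|w|\leq2\Lambda^{-M}$ where $\chi\neq0$, the estimate \eqref{small} gives
$$\|K\chi\|_{L^r}^r\leq\sqrt2\int_{U_\delta}\Lambda^{rN_*-M/2}|w|^{-1/2}dp\leq C/\lambda.$$
By H\"older's inequality and \eqref{Lq}, we get $\|K\chi\varphi\|_{L^2}\leq\frac12\|\mathcal M\varphi\|_{L^2}$. Consequently
$$\|\varphi\|_{L^2}\leq C\|(\mathcal M-K\chi)\varphi\|_{L^2}.$$
The linear form $(\mathcal M-K\chi)\varphi\mapsto(W(\Lambda)R,\varphi)_{L^2}$ is then well defined and bounded in $L^2(U)$. By the Hahn-Banach theorem, it is represented by a real function, which we write as $W(\Lambda)\psi$. In other words,
\begin{equation}\label{psi}
\big(\LL+K(1-\chi)\big)(e^{-\Phi}\psi)=e^{-\Phi}R\ \text{ in }U,\qquad \|W(\Lambda)\psi\|_{L^2(U)}\leq C.
\end{equation}
In particular, $\|\Lambda^N\psi\|_{L^2(U)}\leq C/c_N$ for every $N$.

\medskip
\noindent\textit{Step 4: The function $\psi$ is negligible.} It is smooth by hypoellipticity. Fix $p\in U$ and let $\mathcal B=B(p,K(p)^{-1})$. By \eqref{slow} and \eqref{K}, $\Phi-\Phi(p)$ is bounded on $\mathcal B$. The function $\tilde\psi=e^{\Phi(p)-\Phi}\psi$ solves
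$$\LL\tilde\psi=-K(1-\chi)\tilde\psi+e^{\Phi(p)-\Phi}R.$$
Choose $\theta_j\in C_c^\infty(\mathcal B)$, $j\geq0$, equal to $1$ near $p$ and near $\supp\theta_{j+1}$, with $|\partial^\alpha\theta_j|\leq C_{\alpha,j}K(p)^{|\alpha|}$. With $\epsilon$ as in \eqref{sub}, we set $s_j=j\epsilon-1$ and
$$e_j=\|\theta_j\tilde\psi\|_{H^{s_j}}+\|\nabla_v(\theta_j\tilde\psi)\|_{H^{s_j}}.$$
We have $\LL(\theta_{j+1}\tilde\psi)=\theta_{j+1}\LL\tilde\psi+[\LL,\theta_{j+1}](\theta_j\tilde\psi)$, and the commutator is a first order operator differentiating only in $v$. Each derivative of each multiplier involved is bounded by a power of $\Lambda(p)$. Hence \eqref{sub} gives, for some exponents $N_j$,
$$e_{j+1}\leq C_j\Lambda(p)^{N_j}\big(e_j+\|R\|_{C^j(\mathcal B)}\big).$$
Now $e_0\leq C\|\psi\|_{L^2(\mathcal B)}=O(\Lambda(p)^{-N})$ for every $N$. By induction, the same bound holds for each $e_j$. The claim follows from the Sobolev embedding.

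\medskip
\noindent\textit{Step 5: Conclusion.} For large $\lambda$, we have $|\psi|\leq\frac12\Lambda^{-M}$. Hence $|w-\psi|\geq\frac12\Lambda^{-M}$ on the support of $1-\chi_0(\Lambda^Mw)$. The real functions
$$g=e^{-\Phi}(w-\psi),\qquad V=-K\psi\,\frac{1-\chi_0(\Lambda^Mw)}{w-\psi}$$
are therefore smooth and negligible, the quotient being zero where its numerator vanishes. By \eqref{psi}, we have $\LL g=K(1-\chi)e^{-\Phi}\psi$, which equals $-Vg$ for $t\geq0$. Finally, \eqref{small} gives $|w(p_*)|\geq C^{-2}\Lambda(p_*)^{-2\ell'}>|\psi(p_*)|$, so that $g(p_*)\neq0$.
\end{proof}

\section{Construction of solutions supported near a trajectory}\label{sec:qm}

This section contains the proof of Theorem~\ref{tube}. For $\xi\in\cc^m$, we write $a[\xi]=\sum a_{jk}\xi_j\xi_k$. Dot products of complex vectors are bilinear.

\subsection{A shrinking tube}\label{sec:geom}
By smoothing the component $v$ of $\gamma$ and solving the differential equation for $x$, we may assume that $\gamma$ is a smooth trajectory near $[-2\delta,T+\delta]$, for some $\delta>0$, with graph in $\mathcal N$. The translation $z\mapsto z-\gamma(t)$ preserves the form \eqref{op} and condition (H). We may thus assume that $\gamma\equiv0$. Then $\beta(t,0)=0$, so that $|\beta|\leq C_1(|x|+|v|)$ when $-2\delta\leq t\leq T+\delta$ and $|x|,|v|\leq1$.

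Let $\kappa=3C_1+1$, and let $\vartheta\in C^\infty(\rr,[0,1])$ equal $0$ on $(-\infty,-2\delta]$ and $1$ on $[-\delta,+\infty)$. We define
$$\rho(t,x,v)=\eps\vartheta(t)\big(e^{-\kappa t}-e^{-\kappa(T+\delta)}\big)-|x|^2-|v|^4.$$
We fix $\eps>0$ so small that $\rho\leq1$ and that $U=\{\rho>0\}$ has compact closure in $\mathcal N$. The point $p_*=(T,0)$ belongs to $U_\delta$. On $U_\delta$, we have $|x|^2\leq\eps e^{-\kappa t}$, and hence
$$-Y\rho\geq\kappa\eps e^{-\kappa t}-3C_1|x|^2-C_1|v|^2\geq\eps e^{-\kappa(T+\delta)}-C_1|v|^2.$$
With the notation \eqref{weight}, we have
\begin{equation}\label{flat}
\nabla_v\Psi=4\Lambda|v|^2v,\qquad \Lambda|v|^2\leq\Lambda^{-1/3}(\Lambda+\Lambda^2|v|^6),
\end{equation}
the second relation being Young's inequality. Since $Y\Psi=-\Lambda Y\rho$, it follows that for large $\lambda$, the function $H=Y\Psi+a[\nabla_v\Psi]$ satisfies
\begin{equation}\label{H}
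C^{-1}(\Lambda+\Lambda^2|v|^6)\leq H\leq C(\Lambda+\Lambda^2|v|^6)\quad\text{on }U_\delta.
\end{equation}
Theorem~\ref{tube} follows from Theorem~\ref{patch}, by letting $\lambda\to+\infty$, once the next result is established.

\begin{Prop}\label{quasi}
For this choice of $\rho$, the assumption of Theorem~\ref{patch} holds.
\end{Prop}

\subsection{A model complex vector field}
We use variables $(s,y,X)\in\rr\times\rr^m\times\rr^n$. Given $q\in\rr^m$, a unit vector $e\in\rr^m$ and a polynomial map $\Pi:\rr^{1+m}\to\rr^n$, we set
\begin{equation}\label{Z}
Z=\partial_s+2(q-ie)\cdot\nabla_y+\Pi(s,y)\cdot\nabla_X.
\end{equation}
This vector field annihilates the polynomials
$$\hat y=y-2s(q-ie),\qquad \hat X=X-G,\quad\text{where } G(s,y)=\int_0^s\Pi\big(\tau,\hat y+2\tau(q-ie)\big)d\tau.$$
The map $(s,y,X)\mapsto(s,\hat y,\hat X)$ is a polynomial automorphism of $\cc^{1+d}$, which transforms $Z$ into $\partial_s$. Integration from $s=0$ therefore defines a right inverse $Z^{-1}$ on polynomials, whose values vanish at the origin. It is bounded on polynomials of a given degree, uniformly when $q$ and the degree and coefficients of $\Pi$ are bounded.

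The next lemma says that the real parts of the first integrals of $Z$ violate the maximum principle at the origin. This is where the existence of a degenerate variable is used.

\begin{Lem}\label{peak}
Let $\mathcal K$ be a compact set of pairs $(q,\Pi)$, with $\Pi$ of bounded degree, $\Pi\neq0$ and $\Pi(s,0)\equiv0$. For each pair in $\mathcal K$, there are a unit vector $e$, a complex polynomial $F$ and a function $\theta\in C_c^\infty(\rr^{1+d},[0,1])$ such that
$$ZF=0,\quad F(0)=0,\quad\theta(0)=1,\qquad \re F\leq-1\ \text{ on }\ \supp\theta\cap\supp(1-\theta).$$
The degree and the coefficients of $F$ can be bounded uniformly on $\mathcal K$, and $\theta$ can be taken in a finite family.
\end{Lem}

\begin{proof}
\textit{Step 1.} Fix $(q,\Pi)\in\mathcal K$. There are a unit vector $e$ and an index $j$ such that $\Pi_j(s,2sq+\tau e)$ depends on $\tau$. Otherwise $\Pi$ would be independent of $y$, hence zero. We set
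$$\zeta=e\cdot\hat y=e\cdot(y-2sq)+2is,\qquad y'=\hat y-\zeta e.$$
The vector $y'$ is the orthogonal projection of $y-2sq$ on $e^\perp$, and in particular it is real. Thus $(\zeta,y')\in\cc\times e^\perp$ are real linear coordinates on $\rr^{1+m}$. In these coordinates, $\partial_s+2(q-ie)\cdot\nabla_y=-4i\partial_{\bar\zeta}$. Hence $4\partial_{\bar\zeta}G=i\Pi$ and, $\Pi$ being real,
$$\Delta_\zeta\im G_j=\im(i\partial_\zeta\Pi_j)=\tfrac12\,e\cdot\nabla_y\Pi_j.$$
By the choice of $e$, the real polynomial $P=\im G_j|_{y'=0}$ on $\cc$ is not harmonic.

\medskip
\noindent\textit{Step 2.} We claim that there are an open disc $D$ containing $0$ and a real harmonic polynomial which agrees with $P$ on $\partial D$, but not at $0$.

For $\zeta_0\in\cc$ and $r\geq0$, expand $P$ in powers of $\zeta-\zeta_0$ and $\bar\zeta-\bar\zeta_0$, and replace every factor $|\zeta-\zeta_0|^2$ by $r^2$. This gives a real harmonic polynomial $P_{\zeta_0,r}$ equal to $P$ on the circle $|\zeta-\zeta_0|=r$. The number $P_{\zeta_0,r}(0)$ is a polynomial in $(\zeta_0,\bar\zeta_0,r)$. If it were equal to $P(0)$ whenever $|\zeta_0|<r$, it would be so identically, and in particular for $r=0$. Writing $P=P(\zeta,\bar\zeta)$, we would get
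$$\forall\zeta_0\in\cc,\quad P(0,\bar\zeta_0)+P(\zeta_0,0)-P(\zeta_0,\bar\zeta_0)=P(0,0),$$
and $P$ would be harmonic. This proves the claim.

\medskip
\noindent\textit{Step 3.} Write the harmonic polynomial just found as $\re Q(\zeta)$, with $Q$ a holomorphic polynomial. Since $\re(i\hat X_j)=\im G_j$, a suitable real multiple $F_0$ of $i\hat X_j-Q(\zeta)$ has a real part which depends only on $(\zeta,y')$, vanishes on $\partial D\times\{0\}$ and equals $4$ at the origin. Let $\Omega=D\times\{|y'|<1\}$ and
$$F=F_0-F_0(0)-C_2\,y'\cdot y'-\eta\,\hat X\cdot\hat X.$$
This is a polynomial in $(\hat y,\hat X)$, so $ZF=0$, and $F(0)=0$.

We choose $C_2$ so large that $\re F_0-C_2|y'|^2\leq1$ on $\partial\Omega$, and $\eta>0$ so small that $\eta|G|^2\leq1$ on $\overline\Omega$. As $\re(\hat X\cdot\hat X)=|X-\re G|^2-|\im G|^2$, we obtain $\re F\leq-2$ on the boundary of $\mathcal O=\Omega\times\{|X|<R_0\}$ when $R_0$ is large. We take $\theta\in C_c^\infty(\mathcal O,[0,1])$ equal to $1$ near the compact set $\overline{\mathcal O}\cap\{\re F\geq-\frac32\}$.

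The polynomials $\hat y$ and $\hat X$ vanish at the origin and depend continuously on $(q,\Pi)$. So the same $e$, the same $\theta$ and the same polynomial in $(\hat y,\hat X)$ work for all nearby pairs. We conclude by compactness.
\end{proof}

\subsection{Proof of Proposition~\ref{quasi}}
\textit{Step 1: Use of the bracket condition.} For $p_0=(t_0,x_0,v_0)\in\overline U$, let $\bar x(t)$ solve $\dot{\bar x}=\beta(t,\bar x,v_0)$ with $\bar x(t_0)=x_0$, and set
$$\Gamma(t,v)=\beta(t,\bar x(t),v)-\beta(t,\bar x(t),v_0).$$
We claim that $\Gamma$ does not vanish to infinite order at $(t_0,v_0)$.

Suppose that it does. Consider the ideal of smooth germs at $p_0$ whose restrictions to $\{x=\bar x(t)\}$ vanish to infinite order at $p_0$. It contains the components of $x-\bar x(t)$ and of $\beta-\dot{\bar x}$. It is preserved by the $\partial_{v_j}$ and by $Y=(\partial_t+\dot{\bar x}\cdot\nabla_x)+(\beta-\dot{\bar x})\cdot\nabla_x$, hence by all their brackets. All these vector fields then annihilate $x-\bar x(t)$ at $p_0$, which contradicts (H).

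By compactness of $\overline U$, there is $N_0$ such that, for every $p_0$, some derivative of $\Gamma$ of order at most $N_0$ at $(t_0,v_0)$ has modulus at least $1/C$.

\medskip
\noindent\textit{Step 2: Rescaling.} Let now $p_0\in U_\delta$. We set
$$a_0=a(p_0),\qquad \mu=H(p_0)^{1/2},\qquad h=\Lambda_0^{-1/16}.$$
By \eqref{H}, we have $C^{-1}h^{-8}\leq\mu\leq Ch^{-16}$, and thus $(h^2\mu)^{-1}\leq C\min(h^6,\mu^{-3/4})$. We introduce variables $(s,y,X)$ by
\begin{equation}\label{scale}
t=t_0+\frac{s}{h^2\mu^2},\qquad v=v_0+\frac{a_0^{1/2}y}{h^2\mu},\qquad x=\bar x(t)+\frac{\nu X}{h^2\mu^2}.
\end{equation}
Here $\nu$ is the largest modulus of a coefficient of the Taylor polynomial of degree $3N_0+1$ of $\Gamma$ in the variables $(s,y)$. We write this polynomial as $\nu\Pi(s,y)$. By Step~1, $C^{-1}\mu^{-2N_0}\leq\nu\leq C$. In the new variables,
$$Y=h^2\mu^2(\partial_s+\tilde\Pi\cdot\nabla_X),\qquad\nabla_v=h^2\mu\,a_0^{-1/2}\nabla_y,\qquad\text{with }\tilde\Pi=\frac{\beta-\dot{\bar x}}{\nu}.$$
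We also set
$$\tilde a=a_0^{-1/2}a\,a_0^{-1/2},\qquad\tilde q=\mu^{-1}a_0^{1/2}\nabla_v\Psi,\qquad q=\tilde q(p_0).$$
By \eqref{flat} and \eqref{H}, $|q|\leq C$. Moreover $\Pi(s,0)\equiv0$, and the largest coefficient of $\Pi$ has modulus $1$. So $(q,\Pi)$ stays in a fixed compact set to which Lemma~\ref{peak} applies. Let $e$, $F$ and $\theta$ be given by that lemma.

From now on, $(s,y,X)$ lies in a fixed ball centered at $0$ and containing the supports of all the possible $\theta$. On this ball, $|p-p_0|\leq C(h^2\mu)^{-1}\leq Ch^6<\Lambda_0^{-1/4}$. Using \eqref{der}, \eqref{slow}, \eqref{flat} and \eqref{H}, we find
$$|\nabla\nabla_v\Psi|\leq C\Lambda_0(|v_0|^2+h^{12})(\log\Lambda_0)^2\leq C\mu^2\Lambda_0^{-1/3}(\log\Lambda_0)^2\leq C\mu^2h^4,$$
as well as $|\nabla Y\Psi|\leq C\mu^2(\log\Lambda_0)^4$. It follows that
\begin{equation}\label{pert}
|\tilde a-I_m|+|\tilde q-q|+\mu^{-2}|Y\Psi-Y\Psi(p_0)|+\mu^{-2}|\nabla_v^2\Psi|+\mu^{-1}\leq Ch^2.
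\end{equation}
The Taylor remainder of $\Gamma$ is $O(\mu^{-3(3N_0+2)/4})=O(\nu/\mu)$, and $|x-\bar x(t)|\leq C\nu(h\mu)^{-2}$. Therefore
\begin{equation}\label{pert2}
|\tilde\Pi-\Pi|\leq Ch.
\end{equation}

\medskip
\noindent\textit{Step 3: The equation for the phase.} We look for $w$ in the form $\theta e^S$, with
$$S=ih^{-2}e\cdot(y-2sq)+h^{-1}\sigma(s,y,X).$$
A direct computation gives
\begin{align*}
\mu^{-2}e^{-S}\LL_\Psi e^S={}&-2ie\cdot q+h(\partial_s+\tilde\Pi\cdot\nabla_X)\sigma-\mu^{-2}Y\Psi-\tilde a[ie-\tilde q+h\nabla_y\sigma]\\
&-h^3\mathrm{Tr}(\tilde a\nabla_y^2\sigma)+\mu^{-2}\mathrm{Tr}(a\nabla_v^2\Psi)\\
&+\mu^{-1}b\cdot a_0^{-1/2}(ie-\tilde q+h\nabla_y\sigma)+\mu^{-2}c.
\end{align*}
The terms of order zero in $h$ cancel, since by the definition of $\mu$,
$$-2ie\cdot q-\mu^{-2}Y\Psi(p_0)-(ie-q)\cdot(ie-q)=1-\mu^{-2}H(p_0)=0.$$
With $Z$ as in \eqref{Z}, we deduce from \eqref{pert} and \eqref{pert2} that
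\begin{equation}\label{eik}
e^{-S}\LL_\Psi e^S=h\mu^2\big(Z\sigma+h\mathcal Q(\sigma)\big).
\end{equation}
Here $\mathcal Q(\sigma)$ is a polynomial of degree two in the first and second derivatives of $\sigma$, whose coefficients are uniformly bounded functions of $(s,y,X)$.

These coefficients are close to polynomials. Indeed, they are built from the polynomial $\Pi$, from $\dot{\bar x}$, from the coefficients of $\LL$ and from derivatives of $\Psi$, with constant factors bounded by a fixed power of $h^{-1}$. The derivatives of order $j\geq1$ of the map \eqref{scale} are $O(h^{6j})$. So by \eqref{der}, there is an integer $C_3$ such that each coefficient $\mathfrak c$ of $\mathcal Q$ satisfies
\begin{equation}\label{poly}
|\partial_{s,y,X}^\alpha\mathfrak c|\leq C_\alpha h^{|\alpha|-C_3}.
\end{equation}
In particular, the derivatives of order at least $C_3$ are uniformly bounded. By interpolation with the bound on $\mathfrak c$ itself, so are those of lower order.

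\medskip
\noindent\textit{Step 4: Solving to all orders.} Fix $J\geq1$. Let $\mathcal Q_J$ be obtained from $\mathcal Q$ by replacing each coefficient by its Taylor polynomial of degree $J+C_3$ at the origin. These polynomials have bounded coefficients, and by \eqref{poly} the errors are $O(h^J)$ in $C^J$. We define
$$\sigma_0=F,\qquad\sigma_{j+1}=F-hZ^{-1}\mathcal Q_J(\sigma_j),\quad0\leq j<J.$$
These are polynomials vanishing at the origin, whose degrees and coefficients are bounded in terms of $J$. By induction, the coefficients of $\sigma_{j+1}-\sigma_j$ are $O(h^{j+1})$. Since
$$Z\sigma_J+h\mathcal Q_J(\sigma_J)=h\big(\mathcal Q_J(\sigma_J)-\mathcal Q_J(\sigma_{J-1})\big),$$
the polynomial $\sigma=\sigma_J$ satisfies
$$\|\sigma-F\|_{C^J}\leq C_Jh,\qquad\|Z\sigma+h\mathcal Q(\sigma)\|_{C^J}\leq C_Jh^J,$$
with $C_J$ independent of $p_0$ and $\lambda$. We now let $J=J(h)$ increase to $+\infty$ as $h\to0$, so slowly that $C_J\leq h^{-1/2}$. Then for all $k$ and $N$,
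\begin{equation}\label{sig}
\|\sigma-F\|_{C^k}\leq C_k'h^{1/2},\qquad\|Z\sigma+h\mathcal Q(\sigma)\|_{C^k}\leq C'_{k,N}h^N.
\end{equation}
This is clear when $J(h)>\max(k,N)$. Otherwise $J$ is bounded and $h$ is bounded from below, and it suffices to enlarge the constants.

\medskip
\noindent\textit{Step 5: Conclusion.} Let $w=\theta e^S$. Its support lies in $B(p_0,\Lambda_0^{-1/4})$ and $w(p_0)=1$. As $\re S=h^{-1}\re\sigma\leq C\Lambda_0^{1/16}$, the bound \eqref{q1} holds.

The numbers $\mu$, $h^{-1}$ and $\nu^{-1}$ are bounded by a fixed power of $\Lambda_0$. So there is $\ell$ such that, in the original variables, $|\partial^\alpha S|+|\partial^\alpha\theta|\leq C_\alpha\Lambda_0^{\ell|\alpha|}$ for $|\alpha|\geq1$. On the open set where $\theta$ is locally equal to $1$, the estimates \eqref{q2} and \eqref{q3} then follow from \eqref{eik} and \eqref{sig}. On the rest of $\supp\theta$, we have $\re\sigma\leq-\frac12$, so that $|e^S|\leq\exp(-\frac12\Lambda_0^{1/16})$. There, each derivative of $w$ and of $\LL_\Psi w$ is $O(\Lambda_0^{-N})$ for every $N$. Proposition~\ref{quasi} and Theorem~\ref{tube} are proved. \qed

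\section{Proofs of the controllability results}\label{sec:proof}

\subsection{Sufficiency of the geometric control condition}
We prove assertion $(i)$ of Theorem~\ref{main}. By (G), the first and second derivatives of $\mathcal F_t^{-1}$ are bounded, uniformly in $0\leq t\leq T$. In the coordinates $(t,\mathcal F_t^{-1}(z))$, the vector field $Y+b\cdot\nabla_v$ becomes $\partial_t$. By mollifying a characteristic function in these coordinates, we obtain a smooth function $0\leq\theta\leq1$, equal to $0$ on $\omega^{r/4}$ and to $1$ outside $\omega^{3r/4}$, such that
$$|(Y+b\cdot\nabla_v)\theta|+|\nabla_v\theta|+|\nabla_v^2\theta|\leq C_r.$$
For $k\geq0$, let $f^{(k)}$ solve
$$(\LL+V+k\un_{\omega^{r/4}})f^{(k)}=0,\qquad f^{(k)}(0)=f_0.$$
We set $\tilde\theta=(1-t/T)(1-\theta)$ and $\tilde f^{(k)}=\theta f^{(k)}+\tilde\theta f^{(0)}$. Then $\tilde f^{(k)}(0)=f_0$ and $|\tilde f^{(k)}(T)|\leq|f^{(k)}(T)|$. Since $\theta\un_{\omega^{r/4}}=0$, we have
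$$u_k:=(\LL+V)\tilde f^{(k)}=[\LL,\theta]f^{(k)}+[\LL,\tilde\theta]f^{(0)}.$$
Both commutators are first order operators in $v$, with bounded coefficients vanishing outside $\omega^r$. The energy estimate \eqref{energy} gives $\|u_k\|_{L^2}\leq Ce^{T\|V\|_{L^\infty}}\|f_0\|_{L^2}$, uniformly in $k$.

By the Feynman-Kac formula \eqref{FK}, for almost every $z$,
$$|f^{(k)}(T,z)|\leq Ce^{T\|V\|_{L^\infty}}\mathbb E\Big[|f_0(\gamma_z(0))|\exp\Big(-k\int_0^T\un_{\omega^{r/4}}(t,\gamma_z(t))dt\Big)\Big],$$
where $\gamma_z$ is almost surely a trajectory. Its graph meets $\overline\omega$, so by continuity it spends a positive time in $\omega^{r/4}$. Moreover $z\mapsto\mathbb E|f_0(\gamma_z(0))|$ belongs to $L^2(\rr^d)$, by \eqref{energy} and \eqref{FK} with $c=V=0$. Dominated convergence shows that $f^{(k)}(T)\to0$ in $L^2(\rr^d)$. The final state being a continuous affine function of the control, any weak cluster point of $(u_k)$ steers $f_0$ to zero. It vanishes outside $\omega^r$ and satisfies the required bound. \qed

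\subsection{Necessity of the geometric control condition}\label{sec:nec}
Let $\mathcal N$ be an open neighborhood of the graph of a trajectory on $[0,T]$, and let $V_0\in\mathscr V$. After the change of variable $t\mapsto T-t$, the operator $\LL^*+V_0$ is of the form \eqref{op}, with $\beta(t,z)$ replaced by $-\beta(T-t,z)$. It satisfies (H), and its trajectories are those of $\LL$ run backwards. Theorem~\ref{tube} provides real test functions $V_j\to0$ and $g_j$, supported in a fixed compact subset of $\mathcal N$, with
$$(\LL^*+V_0+V_j)g_j=0\ \text{ for }t\leq T,\qquad g_j(0,\cdot)\neq0.$$
Let $f$ solve \eqref{syst} with $V=V_0+V_j$, $f_0=g_j(0,\cdot)$ and a control support disjoint from $\mathcal N$. Testing the equation against $g_j$ gives, whatever the control,
$$(f(T),g_j(T))_{L^2}=\|g_j(0)\|_{L^2}^2>0.$$
So approximate null-controllability fails.

If $\omega$ violates the geometric control condition, the compact graph of some trajectory avoids $\overline\omega$. It then avoids the closure of $\omega^r$ for small $r$. Taking for $\mathcal N$ the complement of this closure proves assertion $(ii)$ of Theorem~\ref{main}. \qed

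\subsection{Generic potentials}
Consider the countably many triples $(T,\mathcal N,k)$ in which $T\in I$ is a positive rational number, $k\geq1$ is an integer, and $\mathcal N$ is a finite union of open balls with rational centers and radii which contains the graph of a trajectory on $[0,T]$. Let $\mathscr A(T,\mathcal N,k)$ be the set of $V\in\mathscr V$ for which \eqref{syst} is null-controllable from $([0,T]\times\rr^d)\setminus\mathcal N$ with cost at most $k$.

This set is closed. Indeed, suppose that its elements $V_j$ converge to $V$, and let $u_j$ steer $f_0$ to zero for the potential $V_j$, with $\|u_j\|_{L^2}\leq k\|f_0\|_{L^2}$. By \eqref{energy}, the final state produced by $u_j$ for the potential $V$ is $O(\|V_j-V\|_{L^\infty})$. So a weak cluster point of $(u_j)$ is a suitable control for $V$. Moreover $\mathscr A(T,\mathcal N,k)$ has empty interior by Section~\ref{sec:nec}. By Baire's theorem, the complement $\mathscr G$ of the union of these sets is a dense $G_\delta$.

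Let $V\in\mathscr G$, let $T$ be arbitrary, and let $\omega\subset[0,T]\times\rr^d$ violate the geometric control condition. We extend a trajectory avoiding $\overline\omega$ up to a rational time $T'>T$ in $I$, and we cover its graph by a finite union $\mathcal N$ of rational balls missing $\overline\omega$. If \eqref{syst} were null-controllable from $\omega$, then extending the controls by zero would give $V\in\mathscr A(T',\mathcal N,k)$ for some $k$, a contradiction. The same argument applies to $\omega^r$ for small $r$. Together with $(i)$, this proves assertion $(iii)$ of Theorem~\ref{main}. \qed

\subsection{Uniqueness sets}
We finally prove Corollary~\ref{UC}. The necessity of the geometric control condition is Theorem~\ref{tube}, with $\mathcal N$ the complement of $\Sigma$. Conversely, let $\Sigma$ satisfy this condition, and let $g$ be a bounded smooth solution vanishing on $\Sigma$. With the process $\mathcal Z_s$ of Section~\ref{app:wp}, It\^o's formula shows that
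$$g(T-s,\mathcal Z_s)\exp\Big(-\int_0^s(c+V)(T-s',\mathcal Z_{s'})ds'\Big),\qquad0\leq s\leq T,$$
is a bounded continuous martingale. Almost surely, $(T-s,\mathcal Z_s)$ hits $\Sigma$ at some time $s\in[0,T]$. Stopping at the first such time gives $g(T,z)=0$. \qed

\section{Appendix}

\subsection{Well-posedness and the Feynman-Kac formula}\label{app:wp}
Assume (G), and let $V$ be real and bounded, with $V\geq-M$ for some $M\geq0$. For $f_0\in L^2(\rr^d)$ and $u\in L^2((0,T)\times\rr^d)$, the problem $(\LL+V)f=u$, $f(0)=f_0$, has a unique distributional solution $f\in C^0([0,T],L^2(\rr^d))$ with $\nabla_vf\in L^2$. It satisfies
\begin{equation}\label{energy}
\sup_{0\leq t\leq T}\|f(t)\|_{L^2}+\|\nabla_vf\|_{L^2}\leq Ce^{MT}\big(\|f_0\|_{L^2}+\|u\|_{L^2}\big),
\end{equation}
where $C$ depends only on $\LL$ and $T$. This is the usual energy estimate, which holds because the drift $(\beta,b)$ has bounded divergence and $c$ is bounded from below. Cutoffs at infinity and Friedrichs' lemma justify it for weak solutions, the drift being globally Lipschitz.

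For $z\in\rr^d$, let $\mathcal Z_s=(x_s,v_s)$ solve, with $\mathcal Z_0=z$ and $\mathcal W$ an $m$-dimensional Brownian motion,
$$dx_s=-\beta(T-s,\mathcal Z_s)ds,\qquad dv_s=-b(T-s,\mathcal Z_s)ds+\sqrt{2a(T-s,\mathcal Z_s)}\,d\mathcal W_s.$$
The curve $\gamma_z(t)=\mathcal Z_{T-t}$ is almost surely a trajectory on $[0,T]$. When $u=0$, we have for almost every $z$
\begin{equation}\label{FK}
f(T,z)=\mathbb E\Big[f_0(\gamma_z(0))\exp\Big(-\int_0^T(c+V)(t,\gamma_z(t))dt\Big)\Big].
\end{equation}
When $f_0$ and $c+V$ are test functions, this is the classical Feynman-Kac formula, see~\cite{KS} (Section~5.7). The general case follows by approximation, since \eqref{energy} only involves a lower bound on $c+V$.

\subsection{Subelliptic estimates}
Let $X_j=\sum_k(a^{1/2})_{jk}\partial_{v_k}$. Up to a term of order zero, both $-\LL$ and $-\LL^*$ are of the form $\sum_jX_j^2+X_0$, where $X_0$ equals $\mp Y$ modulo smooth combinations of the $X_j$. Under (H), H\"ormander's theorem applies to them, see~\cite{H67} and~\cite{H85} (Section~22.2). These operators, and their perturbations by smooth potentials, are hypoelliptic. Furthermore, for each relatively compact open set $U\subset I\times\rr^d$, there is $0<\epsilon\leq1$ such that for all $s\in\rr$ and $\varphi\in C_c^\infty(U)$,
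\begin{equation}\label{sub}
\|\varphi\|_{H^{s+\epsilon}}+\|\nabla_v\varphi\|_{H^{s+\epsilon}}\leq C_s\big(\|\LL\varphi\|_{H^s}+\|\varphi\|_{H^s}\big).
\end{equation}
The Sobolev norms are those of $\rr^{1+d}$, and the same estimate holds for $\LL^*$.

\end{document}
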